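# A short proof of the Cautis–Ollivier duality theorem for affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cautis and Ollivier proved that the rigid dualizing complex of the generic affine Hecke algebra $H$ is a shift of $H$, twisted by an explicit involution. We give a short proof. One explicit basis of $H\otimes H$, built from descent sets, splits both the two-sided Coxeter complex and its dual into elementary complexes. The proof also covers unequal parameters and Gorenstein coefficient rings.

## 1. Introduction

### The theorem

Fix a reduced based root datum $(X,\Phi,\check X,\check\Phi,\Pi)$ with root lattice $Q$, and put $d=\operatorname{rk}Q$. The extended affine Weyl group is
$$W=W_0\ltimes\check X=W_S\rtimes\Omega ,$$
where $(W_S,S)$ is the affine Coxeter system and $\Omega$ is the group of elements of length zero. For $\omega\in\Omega$, let $\epsilon(\omega)$ be the sign of the permutation $s\mapsto\omega s\omega^{-1}$ of $S$. The lattice $Q^\perp=\Omega\cap\check X$ is central in $W$ and has rank $\operatorname{rk}X-d$. The group $\Gamma=\Omega/Q^\perp$ is finite.

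Let $K$ be a nonzero commutative ring. Choose $a_s,b_s\in K$ for $s\in S$, depending only on the $W$-conjugacy class of $s$. The Hecke algebra $H$ has $K$-basis $(T_w)_{w\in W}$ and relations
$$T_uT_v=T_{uv}\quad\text{if }\ell(uv)=\ell(u)+\ell(v),\qquad (T_s-a_s)(T_s-b_s)=0 .$$
It contains the central Laurent polynomial ring $\mathfrak z=K[Q^\perp]$. It has a $\mathfrak z$-algebra involution $\sigma$ given by
$$\sigma(T_s)=a_s+b_s-T_s,\qquad \sigma(T_\omega)=\epsilon(\omega)T_\omega .$$
(It suffices to check the braid relations when the parameters are invertible indeterminates, and then $\sigma(T_s)=a_sb_sT_s^{-1}$.) This is the involution $\iota\circ j_C$ of [CO]. Let $U$ be the bimodule $H$ with its left action twisted by $\sigma$.

Let $A$ be a noetherian algebra, flat over a commutative ring $c$. A bounded complex $\mathbf R$ of $A\otimes_cA^{\rm op}$-modules is *dualizing* [Y1] if, on each side, it has finite injective dimension and finitely generated cohomology, and the natural map $A\to\operatorname{RHom}(\mathbf R,\mathbf R)$ is an isomorphism. It is *rigid over $c$* [VdB, CO] if
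$$\mathbf R\cong\operatorname{RHom}_{A\otimes_cA^{\rm op}}(A,\mathbf R\otimes^{\mathbf L}_c\mathbf R).$$
Here RHom is formed with the outer bimodule structure of the tensor product, and it inherits the inner one. Over a field, a rigid dualizing complex is unique up to isomorphism [VdB, Prop. 8.2] and is denoted $\mathbf R_A$.

Unmarked tensor products are over $\mathfrak z$. Put $E=H\otimes H^{\rm op}$.

**Theorem.**

1. *We have $\operatorname{Ext}^i_E(H,E)=0$ for $i\ne d$, and $\operatorname{Ext}^d_E(H,E)\cong U$ as bimodules.*
2. *Suppose $K$ is noetherian of finite self-injective dimension. Then so is $H$, on both sides, and $U[d]$ is a dualizing complex that is rigid over $\mathfrak z$.*
3. *Suppose moreover that $K$ is a finitely generated algebra over a field $k$. Then $\mathbf R_H\cong\mathbf R_{\mathfrak z}\otimes U[d]$. In particular, for $K=k[\mathbf a,\mathbf b]$ with $a_s=\mathbf a$ and $b_s=\mathbf b$,*
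$$\mathbf R_H\cong U[\operatorname{rk}X+2].$$

### Previous work

Take $K=R[\mathbf a,\mathbf b]$, with $R$ a regular finitely generated $k$-algebra, and $a_s=\mathbf a$, $b_s=\mathbf b$. In this case the theorem is due to Cautis and Ollivier [CO, Thm. 4.4 and Cor. 4.5]. The last display is their main result [CO, Thm. 1.1]. Theirs is the only earlier proof I know. It builds on the work of Ollivier and Schneider [OS], who proved the Gorenstein property and a duality theorem for the Iwahori and pro-$p$ Iwahori Hecke algebras of split $p$-adic groups.

The proof in [CO] has four main steps.

- It constructs a resolution from a coefficient system on the apartment, using the contractibility of certain unions of chambers. A case analysis shows that the differentials are bimodule maps.
- It computes the rigid dualizing complexes, and hence the Nakayama automorphisms, of the algebras attached to facets.
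- It uses existence and invertibility theorems for noncommutative dualizing complexes to conclude that the dual of the resolution has only one cohomology group.
- It identifies that group by a separate calculation.

### What is new

The new ingredient is Lemma 1. It gives a single basis of $E$ adapted to all the left ideals $E(T_s\otimes1-1\otimes T_s)$ at once. In this basis, the cohomology of the resolution and of its dual can be read off in every degree. The resolution is exact because no descent set contains a whole component of $S$. Its dual has only one cohomology group because every element of positive length has a descent.

We therefore need no topology of the apartment, no case analysis for equivariance, no Nakayama automorphisms of parabolic subalgebras, and no existence or invertibility theorem for noncommutative dualizing complexes. No result of [CO] or [OS] is assumed. The more general parameters and coefficients require no extra argument.

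Several ideas come from earlier work. Complexes with terms $H\otimes_{H_J}H$ are well known; see [Ka, LS, OpS, OS] for versions of them. Our basis is a two-sided Hecke analogue of the descent basis of a Coxeter group ring used by Davis, Dymara, Januszkiewicz and Okun [DDJO, §3], which builds on work of Solomon. For a finite Coxeter group with invertible parameters, the basis vector of the longest element is, up to a unit, the element $\sum(-1)^{\ell(w)}T_w\otimes T_w^{-1}$ of [Ca, Remark 18]. Lemma 4 is the familiar Frobenius property of finite Hecke algebras. The use of the length filtration and of the resolution in §6 follows [OS, CO]. The deduction of rigidity from part 1 reverses an argument of [VdB, Prop. 8.4].

## 2. Conventions

Write $S=S_1\sqcup\dots\sqcup S_m$ for the decomposition into irreducible components. Then $d=|S|-m$, and $\Omega$ preserves each $S_i$. For $J\subseteq S$, put
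$$W_J=\langle J\rangle,\qquad H_J=\bigoplus_{w\in W_J}\mathfrak zT_w,\qquad H_J^e=H_J\otimes H_J^{\rm op}.$$
The descent set of $w\in W$ is $D(w)=\{s\in S:\ell(ws)<\ell(w)\}$. We use the following textbook facts; see [Bo], [AB, §2.3] and [Lu].

**(F1)** The group $W_J$ is finite if and only if $J$ contains no $S_i$. Such a subset $J$ is called *spherical*.

**(F2)** Each coset $wW_J$ has a unique shortest element $u$, and $\ell(uv)=\ell(u)+\ell(v)$ for $v\in W_J$. So $H$ is a free right $H_J$-module on these $T_u$, with $u$ taken modulo $Q^\perp$. Likewise $H$ is a free left $H_J$-module. Hence $E$ is free over $H_J^e$ on both sides.

**(F3)** The set $D(w)$ is spherical, and $\ell(wv^{-1})=\ell(w)-\ell(v)$ for all $v\in W_{D(w)}$.

**(F4)** If $\ell(uv)<\ell(u)+\ell(v)$, then $T_uT_v$ is a linear combination of elements $T_w$ with $\ell(w)<\ell(u)+\ell(v)$.

The product in $E$ is $(h\otimes h')(u\otimes v)=hu\otimes vh'$. So left multiplication is the outer bimodule structure on $H\otimes H$, and right multiplication is the inner one. Put
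$$x_s=T_s\otimes1-1\otimes T_s .$$
Since the $T_s$ with $s\in J$ generate $H_J$ over $\mathfrak z$, we have
$$P_J:=E\Big/\sum_{s\in J}Ex_s\;=\;H\otimes_{H_J}H\;=\;E\otimes_{H_J^e}H_J .$$

## 3. The descent basis

For $w\in W$, define
$$e_w=\sum_{v\in W_{D(w)}}(-1)^{\ell(v)}\,T_{wv^{-1}}\otimes T_v,\qquad E_w=(1\otimes H)\,e_w .$$
The sum is finite by (F3). Both $D(w)$ and $E_w$ depend only on the class of $w$ modulo $Q^\perp$. In §§3–4, bases and direct sums are indexed by representatives $w$ of $W/Q^\perp$.

**Lemma 1.** *We have $E=\bigoplus_wE_w$, and for every $s\in S$,*
$$Ex_s=\bigoplus_{w:\ s\in D(w)}E_w .$$

*Proof.* Regard $E=H\otimes H$ as a right $H$-module through the second factor. It has basis $(T_w\otimes1)$. By (F3), $e_w$ equals $T_w\otimes1$ plus terms $T_u\otimes h$ with $\ell(u)<\ell(w)$. So $(e_w)$ is also a basis.

Suppose $s\in D(w)$. Split $W_{D(w)}$ into pairs $\{v,sv\}$ with $\ell(sv)>\ell(v)$, and put $u=wv^{-1}s$. By (F3), $T_{wv^{-1}}=T_uT_s$. The pair therefore contributes
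$$\pm(T_uT_s\otimes T_v-T_u\otimes T_sT_v)=\pm(T_u\otimes T_v)\,x_s$$
to $e_w$. Hence $E_w\subseteq Ex_s$.

By (F2), the right $H$-module $E/Ex_s=H\otimes_{H_{\{s\}}}H$ has as a basis the $T_w\otimes1$ with $s\notin D(w)$. In this quotient, a term $T_u\otimes h$ with $s\in D(u)$ equals the shorter term $T_{us}\otimes T_sh$. So the images of the $e_w$ with $s\notin D(w)$ are again unitriangular, and they form a basis of $E/Ex_s$. This gives the reverse inclusion. ∎

The same basis will handle the dual complex, by means of the anti-automorphism
$$\phi:E\to E,\qquad\phi(h\otimes h')=h'\otimes\sigma(h).$$
Put $y_s=\phi(x_s)=1\otimes\sigma(T_s)-T_s\otimes1$.

**Lemma 2.** *For every $s\in S$,*
$$\{z\in E:x_sz=0\}\;=\;y_sE\;=\bigoplus_{w:\ s\in D(w)}\phi(E_w).$$

*Proof.* The second equality is Lemma 1 transported by $\phi$. By freeness (F2), it suffices to prove the first in the commutative ring $H_{\{s\}}^e$. Writing $t=T_s\otimes1$, this ring is $H_{\{s\}}[t]/(f)$, where
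$$f=(t-a_s)(t-b_s)=(t-T_s)(t-\sigma(T_s)).$$
The two factors on the right represent $x_s$ and $-y_s$. Monic polynomials can be cancelled, so the annihilator of the first factor modulo $f$ is generated by the second. ∎

## 4. The resolution and its dual

For $J\subseteq S$, let $\Lambda(J)$ be the exterior algebra over $\mathbb Z$ on generators $\xi_s$, $s\in J$, of degree one. Make it a complex by left multiplication by $\sum_{s\in J}\xi_s$. If $J\neq\emptyset$, this complex is contractible: for any $s\in J$, the odd derivation $\partial/\partial\xi_s$ is a contracting homotopy.

Let $\Lambda$ be the following quotient of $\Lambda(S)$, the tensor product being over $\mathbb Z$:
$$\Lambda=\bigotimes_{i=1}^m\Lambda(S_i)/\Lambda^{\rm top}(S_i).$$
By (F1), the monomials $\xi_J$ with $J$ spherical form a basis of $\Lambda$. They lie in degrees $0,\dots,d$. Since $\Lambda(S_i)$ is contractible, the only cohomology of the $i$-th factor is a copy of $\Lambda^{\rm top}(S_i)$ in degree $|S_i|-1$. Consequently,

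$(*)$ *the only cohomology of $\Lambda$ is $\mathbb Z$ in degree $d$, and $\Omega$ acts on it by $\epsilon$.*

Define a complex of left $E$-modules by
$$P=(E\otimes_{\mathbb Z}\Lambda)\Big/\sum_{s\in S}Ex_s\otimes_{\mathbb Z}\xi_s\Lambda\;=\bigoplus_{J\text{ spherical}}P_J\,\xi_J .$$
Its degree zero term is $P^0=E$. Put also
$$B=E\Big/\sum_{s\in S}Ex_s=H\otimes_{H_S}H,\qquad N=E\Big/\sum_{s\in S}y_sE .$$

**Proposition 3.**

(a) *The natural map $P\to B\otimes_{\mathbb Z}\Lambda$ is a quasi-isomorphism. So by $(*)$ there is an exact sequence of bimodules*
$$0\to P^0\to P^1\to\dots\to P^d\to B\to0 .$$

(b) *The complex $\operatorname{Hom}_E(P,E)$ is exact except at its last term $\operatorname{Hom}_E(P^0,E)=E$, where its cohomology is $N$.*

*Proof.* (a) By Lemma 1, as a complex of abelian groups,
$$P=\bigoplus_wE_w\otimes_{\mathbb Z}\Lambda/(\xi_s:s\in D(w)).$$
The kernel of the surjection $P\to B\otimes_{\mathbb Z}\Lambda$ consists of the summands with $D(w)\ne\emptyset$. Take such a $w$, and choose a component $S_i$ that meets $D(w)$. Then the summand has $\Lambda(S_i\setminus D(w))$ as a tensor factor. The set $S_i\setminus D(w)$ is nonempty because $D(w)$ is spherical. So the summand is contractible.

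(b) An $E$-linear map $P\to E$ is the same as an additive map $f:\Lambda\to E$ such that $x_sf(\xi_J)=0$ whenever $s\in J$. By Lemma 2, this says that the component of $f(\xi_J)$ in $\phi(E_w)$ vanishes unless $J\subseteq D(w)$. Every subset of $D(w)$ is spherical, so $\Lambda/(\xi_s:s\notin D(w))=\Lambda(D(w))$. Therefore
$$\operatorname{Hom}_E(P,E)=\bigoplus_w\operatorname{Hom}_{\mathbb Z}\big(\Lambda(D(w)),\phi(E_w)\big)$$
as complexes. The summands with $D(w)\ne\emptyset$ are contractible, and the others lie in the last term. The image of the last differential is $\sum_sy_sE$ by Lemma 2. ∎

The next lemma shows that $P$ can be used to compute Ext.

**Lemma 4.** *Let $J$ be spherical, and let $C$ be $H_J$ or $H_J^e$. Let $F=C\otimes F_0$, where $F_0$ is a free $\mathfrak z$-module. Then for every left $C$-module $M$ and all $i$,*
$$\operatorname{Ext}^i_C(M,F)\cong\operatorname{Ext}^i_{\mathfrak z}(M,F_0).$$

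*Proof.* Let $w_J$ be the longest element of $W_J$, and let $\theta:H_J\to\mathfrak z$ be the coefficient of $T_{w_J}$. Suppose $u,v\in W_J$ and $\ell(u)\le\ell(v)$. Then $\ell(u)+\ell(v^{-1}w_J)\le\ell(w_J)$, so (F4) gives
$$\theta(T_uT_{v^{-1}w_J})=\delta_{u,v}.$$
The pairing $\theta(hh')$ thus has a unitriangular matrix and is perfect. Hence so is the pairing on $H_J^e$ defined by $\theta\otimes\theta$. In both cases $C\cong\operatorname{Hom}_{\mathfrak z}(C,\mathfrak z)$ as left $C$-modules. Since $C$ is finite free over $\mathfrak z$, we get $F\cong\operatorname{Hom}_{\mathfrak z}(C,F_0)$, and Shapiro's lemma applies. ∎

For spherical $J$ and $i>0$, (F2) and Lemma 4 give
$$\operatorname{Ext}_E^i(P_J,E)=\operatorname{Ext}^i_{H_J^e}(H_J,E)=0,$$
because $H_J$ is free over $\mathfrak z$. So the resolution $P$ computes $\operatorname{Ext}_E(B,E)$, and Proposition 3 yields
$$\operatorname{Ext}_E^d(B,E)=N,\qquad\operatorname{Ext}_E^q(B,E)=0\quad(q\neq d).\tag{1}$$

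## 5. Proof of part 1

It remains to take the finite group $\Gamma$ into account. Embed it in $E^\times$ by $\omega\mapsto T_\omega\otimes T_\omega^{-1}$. For $g\in\Gamma$ we have
$$gx_sg^{-1}=x_{g(s)},\qquad\phi(g)=\epsilon(g)g^{-1}.$$
So $\Gamma$ acts on the left $E$-module $B$ by right multiplication. By (F2) with $J=S$,
$$B=\bigoplus_{g\in\Gamma}(1\otimes H)\,g .$$
Thus $B$ is free over the group ring $\mathfrak z[\Gamma]$, and the multiplication map identifies the coinvariants $B_\Gamma$ with $H$. Tensor–Hom adjunction therefore gives a spectral sequence of right $E$-modules
$$\mathrm H^p\big(\Gamma,\operatorname{Ext}^q_E(B,E)\big)\Longrightarrow\operatorname{Ext}^{p+q}_E(H,E).\tag{2}$$

By $(*)$, the action on $B$ lifts to the resolution $P$ as
$$(z\otimes\lambda)\cdot g=\epsilon(g)\,zg\otimes g^{-1}(\lambda).$$
Looking at $P^0$, we see that $g$ acts on $N=\operatorname{Ext}_E^d(B,E)$ by left multiplication by $\epsilon(g)g=\phi(g^{-1})$. So the $\mathfrak z$-linear bijection $B\to N$ induced by $\phi$ carries the action of $g^{-1}$ to that of $g$.

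In particular, $N$ is free over $\mathfrak z[\Gamma]$. Its higher cohomology vanishes, and the norm map $N_\Gamma\to N^\Gamma$ is an isomorphism. (Neither statement requires $|\Gamma|$ to be invertible.) By (1) and (2), $\operatorname{Ext}^i_E(H,E)=0$ for $i\ne d$, and
$$\operatorname{Ext}^d_E(H,E)\cong N_\Gamma=E/\phi(I),$$
where $I$ is the kernel of the multiplication map $E\to B_\Gamma=H$.

Finally, $\phi(I)$ is the kernel of the surjection $\mu:E\to H$ given by $\mu(u\otimes v)=\sigma(v)u$. This map satisfies
$$\mu(uh\otimes h'v)=\sigma(h')\,\mu(u\otimes v)\,h .$$
So it identifies $E/\phi(I)$, with its inner bimodule structure, with $U$. ∎

## 6. Proof of part 2

The Laurent polynomial ring $\mathfrak z$ is now noetherian, of finite self-injective dimension $n$, say. The anti-automorphism $T_w\mapsto T_{w^{-1}}$ of $H$ exchanges left and right. So we need to prove the two finiteness properties only on the left.

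**$H$ is noetherian.** Filter $H$ by length. By (F4), $\operatorname{gr}H$ has a $K$-basis $(t_w)_{w\in W}$ in which $t_ut_v=t_{uv}$ if the lengths add, and $t_ut_v=0$ otherwise. The $t_x$ with $x\in\check X$ span a commutative subring $\Theta$.

Let $\operatorname{Inv}(w)$ be the set of positive affine roots $(\alpha,j)\in\Phi\times\mathbb Z$ that $w$ makes negative. It has $\ell(w)$ elements. If $\operatorname{Inv}(u)\subseteq\operatorname{Inv}(w)$, then $\ell(wu^{-1})=\ell(w)-\ell(u)$, and so
$$t_w=t_{wu^{-1}}\,t_u.\tag{3}$$
For fixed $\alpha$, the set $\operatorname{Inv}(w)$ meets the positive roots $(\alpha,j)$, ordered by $j$, in an initial segment. Inclusion of inversion sets is therefore the coordinatewise order on a subset of $\mathbb N^\Phi$. By Dickson's lemma, any subset of $\mathbb N^\Phi$ has finitely many minimal elements. So every $Y\subseteq W$ has a finite subset $Y_0$ such that each $w\in Y$ satisfies (3) for some $u\in Y_0$.

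Taking $Y=\check X\setminus Q^\perp$ and inducting on length, we find that $\Theta$ is a finitely generated $\mathfrak z$-algebra. Taking for $Y$ each of the finitely many cosets of $\check X$, we find that $\operatorname{gr}H$ is a finitely generated left $\Theta$-module. So $\operatorname{gr}H$ is left noetherian, and hence so is $H$.

**$H$ has finite injective dimension.** Let $M$ be a left $H$-module, and put $A=H_S$. The sequence in Proposition 3(a) consists of free right $H$-modules, so it stays exact after applying $-\otimes_HM$. This resolves $H\otimes_AM$, in length $d$, by finite sums of modules $H\otimes_{H_J}M$ with $J$ spherical.

Free $\mathfrak z$-modules have injective dimension at most $n$, since $\mathfrak z$ is noetherian. So (F2) and Lemma 4 give
$$\operatorname{Ext}^i_H(H\otimes_{H_J}M,H)=\operatorname{Ext}^i_{H_J}(M,H)=0\qquad(i>n).$$
Hence $\operatorname{Ext}^i_A(M,H)=\operatorname{Ext}_H^i(H\otimes_AM,H)=0$ for $i>n+d$.

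Now $H=\bigoplus_{\omega\in\Omega/Q^\perp}AT_\omega$, a finite direct sum. Let $\pi:H\to A$ be the projection. The map
$$H\to\operatorname{Hom}_A(H,A),\qquad h\mapsto\big(h'\mapsto\pi(h'h)\big),$$
is left $H$-linear and right $A$-linear. It sends the $T_\omega^{-1}$ to the basis dual to $(T_\omega)$, so it is bijective. By Shapiro's lemma, $\operatorname{Ext}^i_H(M,H)\cong\operatorname{Ext}^i_A(M,A)$. This is a direct summand of $\operatorname{Ext}^i_A(M,H)$, so it vanishes for $i>n+d$.

**$U[d]$ is dualizing and rigid.** The bimodule $U$ is free of rank one on each side, and each action gives all endomorphisms of the other. With the two properties just proved, this shows that $U[d]$ is dualizing.

The map $\sigma\otimes1:U\otimes U\to E$ is an isomorphism for the outer actions, and it twists both inner actions by $\sigma$. Twisting both actions on $U$ by $\sigma$ gives a bimodule isomorphic to $U$, through $\sigma$ itself. So part 1 gives
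$$\operatorname{RHom}_E(H,U\otimes U)\cong U[-d].\tag{4}$$
Shifting by $2d$ shows that $U[d]$ is rigid over $\mathfrak z$. ∎

## 7. Proof of part 3

This is a formal change of base ring from $\mathfrak z$ to $k$. Treating the factors of $K$ separately, we may assume that $\operatorname{Spec}K$, and hence $\operatorname{Spec}\mathfrak z$, is connected.

We recall a standard fact of commutative duality theory [Ha, Ch. V], [Y2, §5]. A finitely generated commutative Gorenstein $k$-algebra with connected spectrum has a rigid dualizing complex, and that complex is a shift of an invertible module. So write $\mathbf R_{\mathfrak z}=L[r]$ with $L$ invertible, and put $\mathfrak z^e=\mathfrak z\otimes_k\mathfrak z$. The rigidity of $L[r]$ says that
$$\operatorname{RHom}_{\mathfrak z^e}(\mathfrak z,L\otimes_kL)\cong L[-r].\tag{5}$$

Put $V=L\otimes U$. It is finitely generated projective over $H$ on each side. Each action gives all endomorphisms of the other, since $V\cong U$ locally on $\operatorname{Spec}\mathfrak z$. So $V[r+d]$ is dualizing by part 2.

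For rigidity, put $\widetilde E=H\otimes_kH^{\rm op}$. This ring is free over its central subring $\mathfrak z^e$, and $E=\widetilde E\otimes_{\mathfrak z^e}\mathfrak z$. For an $\widetilde E$-module $M$, the change-of-rings spectral sequence therefore reads
$$\operatorname{Ext}^p_E\big(H,\operatorname{Ext}^q_{\mathfrak z^e}(\mathfrak z,M)\big)\Longrightarrow\operatorname{Ext}^{p+q}_{\widetilde E}(H,M).$$
Take
$$M=V\otimes_kV=(L\otimes_kL)\otimes_{\mathfrak z^e}(U\otimes_kU).$$
The module $U\otimes_kU$ is free over the noetherian ring $\mathfrak z^e$, so tensoring with it commutes with $\operatorname{Ext}_{\mathfrak z^e}(\mathfrak z,-)$. By (5), $\operatorname{Ext}^q_{\mathfrak z^e}(\mathfrak z,M)$ vanishes for $q\ne r$, and for $q=r$ it equals
$$L\otimes_{\mathfrak z^e}(U\otimes_kU)=L\otimes(U\otimes U).$$
This identification is natural in the $\mathfrak z^e$-module $U\otimes_kU$, so it respects the inner and outer actions. Since $L$ is finitely generated projective over $\mathfrak z$, the spectral sequence and (4) now give
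$$\operatorname{RHom}_{\widetilde E}(H,V\otimes_kV)\cong V[-r-d].$$
Thus $V[r+d]=\mathbf R_{\mathfrak z}\otimes U[d]$ is the rigid dualizing complex of $H$ over $k$.

Finally, let $K=k[\mathbf a,\mathbf b]$. Then $\mathfrak z$ is a polynomial ring in $r=2+\operatorname{rk}X-d$ variables, with some of the variables inverted. The Koszul complex of the diagonal gives (5) with $L=\mathfrak z$, so $\mathbf R_{\mathfrak z}=\mathfrak z[r]$. Hence
$$\mathbf R_H\cong U[\operatorname{rk}X+2].\qquad∎$$
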